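# Quasinormal modes and stability of a charged spherical black hole with scalar hair for coupled gravitational, electromagnetic and scalar perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complete linear perturbations of the Reissner-Nordström black hole with a conformal scalar hair, in the "mutated" regime where a negative scalar charge dominates over the electric charge. The Maxwell field then acts as a ghost, and all but finitely many multipoles have complex effective potentials. We prove that the black hole is nevertheless mode stable for every positive value of the mass parameter, and unstable for every negative value. At zero mass there is an undamped quasinormal mode, known in closed form, for each $l\ge2$. For a large negative scalar charge these become modes of arbitrarily high quality factor.

## 1 Introduction

The stability of a black hole is usually decided by its quasinormal modes (QNMs), following Regge and Wheeler [1] and Vishveshwara [2]. For the Reissner-Nordström (RN) black hole, Moncrief [3] and Chandrasekhar [4] reduced the coupled gravitational and electromagnetic perturbations to wave equations with real potentials, from which stability follows.

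Astorino [5] found an RN black hole of mass $M$ and electric charge $e$ that carries a conformal scalar hair $s$. Chowdhury and Banerjee [6] computed its fundamental QNMs for scalar and Dirac test fields, with emphasis on the mutated regime $s<-e^2$. They found that the damping decreases monotonically with $|s|$, saw no growing mode, and inferred stability against those test fields. They later examined the superradiance of a charged test scalar [7]. Zou and Myung [8] included the back reaction and found numerically that the modes with $l\le2$ are damped, but for a positive $s$. The mutated metric is also the anti-RN black hole of Gibbons and Rasheed [9], and QNMs of its de Sitter version are treated in [10]. We know of no stability proof for the coupled perturbations in the mutated regime.

The purpose of this work is to settle that problem. Put
$$b^2=-(e^2+s),\qquad \mu^2=(l-1)(l+2),$$
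and take the time dependence to be $e^{-i\omega t}$.

**Theorem.** *Let $e\neq0$ and $s<-e^2$. The coupled metric, Maxwell and scalar perturbations have the following properties.*

1. *For $M>0$ there is no mode with $\mathrm{Im}\,\omega\ge0$ and $\omega\ne0$, for any multipole or parity.*
2. *For every $M<0$ there is an exponentially growing axial dipole mode.*
3. *For $M=0$ every multipole $l\ge2$ has an undamped mode with $\omega=\mu/(2b)$.*
4. *This mode continues analytically in $M$, with*
$$\mathrm{Im}\,\omega=-\Gamma_l\,\frac{M}{b^2}+O\!\left(\frac{M^2}{b^3}\right),\qquad \Gamma_l>0 .$$

Section 2 describes the background. Section 3 gives the master equations and treats those with real potentials. Section 4 treats the complex potentials, and Section 5 contains a summary. The inequality on which Section 4 rests is proved in the appendix.

## 2 Background Spacetime

The action
$$I=\frac1{16\pi G}\int d^4x\sqrt{-g}\left[R-F_{\mu\nu}F^{\mu\nu}-8\pi G\Big(\nabla_\mu\psi\nabla^\mu\psi+\frac R6\psi^2\Big)\right]$$
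admits the solution [5]
$$ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Sigma^2,\qquad f=1-\frac{2M}r-\frac{b^2}{r^2},\qquad \psi_0^2=\frac{3}{4\pi G}\,\frac s{s+e^2},$$
where $d\Sigma^2$ is the metric of the unit sphere. In the mutated regime there is a single horizon, $r_+=M+\sqrt{M^2+b^2}$, for either sign of $M$. The tortoise coordinate is defined by $dr_*=dr/f$.

The coefficient of $R$ in the action has the background value
$$\chi=1-\frac{4\pi G}3\psi_0^2=\frac{e^2}{e^2+s}<0 .$$
Gravity and the Maxwell field therefore have kinetic terms of opposite signs. For $e=0$ this coefficient vanishes and the linearised equations degenerate, which is why that case is excluded.

## 3 Coupled perturbations of a charged black hole with scalar hair

### 3.1 Field dynamics

The trace of the Einstein equation and the scalar equation give $R=0$. Hence $\Box\,\delta\psi=0$, and the radial potential of $r\,\delta\psi$ is
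$$V_0=f\left[\frac{l(l+1)}{r^2}+\frac{2M}{r^3}+\frac{2b^2}{r^4}\right].$$

Following Bekenstein [11], set $\tilde g_{\mu\nu}=\chi^{-1}(1-4\pi G\psi^2/3)\,g_{\mu\nu}$. The Einstein equation becomes $\tilde G_{\mu\nu}=2\chi^{-1}\tilde T^{\rm EM}_{\mu\nu}$, up to terms quadratic in $\nabla\psi$. These terms drop out at linear order because $\psi_0$ is constant. The Maxwell equations are conformally invariant. So $\delta\tilde g$ and $\delta F/\sqrt\chi$ obey the linearised Einstein-Maxwell equations on an RN background of imaginary charge $ib$.

The reduction of those equations [3,4,12] is algebraic in the charge and applies unchanged. The denominator $\mu^2+6M/r+4b^2/r^2$ of the polar reduction is positive for $M\geq0$. The monopole has no gravitational or electromagnetic dynamics. For $l\ge2$, each parity gives a pair of equations
$$\frac{d^2Z}{dr_*^2}+\left[\omega^2-V^\pm(q)\right]Z=0,\tag{1}$$
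in which $q$ is a constant $2\times2$ matrix with eigenvalues
$$q=3M\pm\sqrt{9M^2-4b^2\mu^2}.\tag{2}$$
For $l=1$ there is one equation of each parity, with $q=0$ [12,13]. The axial potential is
$$V^-=f\left[\frac{l(l+1)}{r^2}-\frac q{r^3}-\frac{4b^2}{r^4}\right].\tag{3}$$
The polar potential $V^+$ is its Darboux partner [4]:
$$V^\pm=W^2\pm\frac{dW}{dr_*}-\omega_q^2,\qquad W=\omega_q+\frac{f}{r(1+a_qr)},$$
where $a_q=(6M-q)/(4b^2)$ and $\omega_q=l(l+1)a_q/2$.

A mode is a nonzero solution that behaves as $e^{i\omega r_*}$ at infinity and as $e^{-i\omega r_*}$ at the horizon. A constant change of basis makes the matrix $q$ triangular. To exclude modes it is therefore enough to treat (1) with $q$ equal to each eigenvalue, even when the two coincide.

For $M>0$ we have $\mathrm{Re}\,a_q>0$, so $W$ is regular. If $Z^+$ is a polar mode with $\omega\neq0$, then $(d/dr_*-W)Z^+$ is an axial mode or zero. If it were zero, the logarithmic derivative of $Z^+$ would tend to $\omega_q$ at both ends, which contradicts the boundary conditions. Only $V_0$ and $V^-$ need to be considered from now on.

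### 3.2 Real potentials and the dipole instability

For a real potential, conservation of flux excludes modes with real $\omega\ne0$. A mode with $\mathrm{Im}\,\omega>0$ exists exactly when the form $\int(|dZ/dr_*|^2+V|Z|^2)\,dr_*$ takes a negative value.

Let $M>0$. Then $V_0>0$. If $l\ge2$ and the roots (2) are real, then $0<q\le6M$ and
$$\frac qr+\frac{4b^2}{r^2}\le4(1-f)<l(l+1),$$
so $V^->0$ as well.

For $l=1$ and any $M$, direct differentiation gives $V^-=r\,d^2(r^{-1})/dr_*^2+6Mf/r^3$. Consequently
$$\int\left(\Big|\frac{dZ}{dr_*}\Big|^2+V^-|Z|^2\right)dr_*=\int\left(\frac1{r^2}\Big|\frac{d(rZ)}{dr_*}\Big|^2+\frac{6Mf}{r^3}|Z|^2\right)dr_* .$$
This is positive for $M>0$. For $M<0$, take $Z=1/r$ times a cutoff in $r_*$ of increasing width. The form tends to $3M/(2r_+^4)<0$, which proves part 2.

## 4 Perturbations with complex potentials

### 4.1 Field dynamics

It remains to treat $2b\mu>3|M|$, a condition met by all large $l$. The roots (2) are then complex conjugates. Conjugating the equation exchanges them and sends $\omega$ to $-\bar\omega$, so we take $\mathrm{Im}\,q<0$.

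Let $r_c$ be the radius of the photon sphere, $r_c^2-3Mr_c-2b^2=0$. Define $k$, $x$, $\rho$ and $\Omega$ by
$$\frac M{r_c}=\frac k{2+k},\quad \frac{b^2}{r_c^2}=\frac{1-k}{2+k},\quad x=\frac{r_c}r,\quad \rho=\frac{r_*}{(2+k)r_c},\quad \Omega=(2+k)r_c\,\omega .$$
Positive $M$ corresponds to $0<k<1$. A prime will denote $d/d\rho=-P\,\partial_x$, where
$$P=(2+k)x^2-2kx^3-(1-k)x^4=1-y^2,$$
$$y=(1-x)X,\qquad X=\sqrt{1+2x+(1-k)x^2}.$$
The function $y$ decreases from $1$ at infinity to $-1$ at the horizon, which lies at $x_+\le3/2$. Its derivative is
$$y_x=-xT,\qquad T=\frac{2+k+2(1-k)x}{X}.$$
Equations (1) and (3) become
$$Z''+(\Omega^2-PU)Z=0,\qquad U=n^2+4-(3k-i\gamma)x-4(1-k)x^2,\tag{4}$$
with $\gamma>0$ and
$$n^2=(2+k)\mu^2+2k\ge8+6k,\qquad \gamma^2=4(1-k)n^2-k(8+k).$$

The usual flux identity now reads
$$\big[\mathrm{Im}(\bar ZZ')\big]_{-\infty}^{\infty}=\int(\gamma xP-\mathrm{Im}\,\Omega^2)\,|Z|^2\,d\rho .\tag{5}$$
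The term $\gamma xP$ amplifies waves of positive frequency, so (5) does not give stability. It does show that a mode with $\mathrm{Im}\,\Omega\ge0$ and $\Omega\ne0$ must have $\mathrm{Re}\,\Omega>0$, and hence $\mathrm{Im}\,\Omega^2\ge0$.

### 4.2 Darboux current technique

We apply to $Z$ a first order operator that nearly annihilates the least damped mode, and use the flux of the result. The idea of removing the leading mode is related to Dyatlov's treatment of normally hyperbolic trapping [14]. The leading phase $y$ is the one used by Dolan and Ottewill [15].

Define
$$\alpha=\frac{4-k}{2n},\qquad \Lambda=1+i\alpha x,\qquad \xi=x\Big(T-\frac\gamma n\Big),$$
$$\sigma=\frac{y\,\xi}3,\qquad w=\frac{xT\xi+y\,\xi_x}3,\qquad S=iny+\sigma-\frac{i\alpha P}\Lambda .$$
With $v=Z'-SZ$, equation (4) is equivalent to
$$Z'=SZ+v,\qquad v'=-Sv+NZ,\qquad N=PU-\Omega^2-S^2-S'.$$
Substituting $S$ gives
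$$N=n^2-\Omega^2-\sigma^2-in(P\xi+2y\sigma)+P\left[\sigma_x+k(1-3x+3x^2+\varphi)+\frac{i\alpha K}\Lambda\right],\tag{6}$$
where
$$\varphi=\frac{(4-k)x^2(1-x)}{1+x+X},\qquad m=3(1-x)^2+\varphi,\qquad K=2\sigma-kxm .$$

Consider the current
$$\mathcal F=\mathrm{Im}(\bar vv')-Pw\,\mathrm{Im}(\bar vZ)=-|v|^2\,\mathrm{Im}\,S+\mathrm{Im}\big[(N-Pw)\bar vZ\big].$$
The first order system gives
$$(|v|^2)'=-2|v|^2\,\mathrm{Re}\,S+2\,\mathrm{Re}(N\bar vZ),\qquad (\bar vZ)'=2i\,\bar vZ\,\mathrm{Im}\,S+|v|^2+\bar N|Z|^2 .$$
It follows that
$$-\mathcal F'=(P\mathcal T+\mathrm{Im}\,\Omega^2)|v|^2+Pw\,(\eta+\mathrm{Im}\,\Omega^2)|Z|^2+P\,\mathrm{Im}(\Delta\,\bar vZ),\tag{7}$$
where
$$\mathcal T=-2\,\mathrm{Im}\,S_x-\gamma x,\qquad \eta=-\mathrm{Im}(N+\Omega^2),\qquad \Delta=(N-Pw)_x+2iw\,\mathrm{Im}\,S .$$
None of these three functions depends on $\Omega$. The appendix shows that, for $0<k<1$, $n^2\ge8+6k$, $\gamma>0$ and $0<x<x_+$,
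$$\mathcal T,\ w,\ \eta>0,\qquad |\Delta|^2\le4(1-\delta_0)\,\mathcal Tw\eta,\tag{8}$$
with an absolute constant $\delta_0>0$. Thus, whenever $\mathrm{Im}\,\Omega^2\ge0$,
$$-\mathcal F'\ge\delta_0\,Pw\eta\,|Z|^2 .\tag{9}$$

### 4.3 Results

**Positive mass.** Suppose that there is a mode with $\mathrm{Im}\,\Omega\ge0$ and $\Omega\ne0$. By (5) and (9), $\mathcal F(+\infty)<\mathcal F(-\infty)$. If $\mathrm{Im}\,\Omega>0$, the mode decays at both ends and both limits vanish. If $\Omega>0$, the boundary conditions give
$$\mathcal F(\pm\infty)=\pm\,\Omega\,|v(\pm\infty)|^2 .$$
Both cases are contradictory. Together with Section 3 this proves part 1.

**Zero mass.** At $k=0$ we have $T=2$, $\gamma=2n$ and $\xi=\sigma=w=K=0$. Equation (6) reduces to $N=n^2-\Omega^2$, so $v=0$ gives a solution with $\Omega=n$. In the original variables,
$$Z=\Big(\mu+\frac{2ib}r\Big)\,e^{i\mu r/2b}\left(\frac{r+b}{r-b}\right)^{i\mu/4},\qquad \omega=\frac\mu{2b},\qquad q=-2ib\mu .\tag{10}$$
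This is outgoing at infinity and ingoing at $r_+=b$, which proves part 3.

**Long lived modes.** Fix $l\ge2$. Let $Z$ be the solution that behaves as $e^{-i\Omega\rho}$ at the horizon, and write
$$Z\sim a_{\rm out}e^{i\Omega\rho}+a_{\rm in}e^{-i\Omega\rho}$$
at infinity. As usual for Jost solutions at nonzero frequency, $a_{\rm in}$ is analytic in $(\Omega,k)$ near $(\sqrt2\mu,0)$. For real $\Omega>0$ and small $k\ge0$,
$$\mathcal F(+\infty)=\Omega\left[(\Omega-n)^2|a_{\rm out}|^2-(\Omega+n)^2|a_{\rm in}|^2\right],\qquad \mathcal F(-\infty)\le-\Omega(\Omega-n)^2 .$$
Integrating (9), which holds at $k=0$ by continuity, gives
$$\Omega(\Omega+n)^2|a_{\rm in}|^2\ge\Omega(\Omega-n)^2+\delta_0\int Pw\eta\,|Z|^2\,d\rho .\tag{11}$$

At $k=0$ this shows that the zero of $a_{\rm in}$ at $\Omega=n$ is simple. It therefore continues to an analytic branch $\Omega(k)$, and part 1 gives $\mathrm{Im}\,\Omega(k)<0$ for small $k>0$.

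On a compact interval of $x$, the product $w\eta$ is bounded below by a positive multiple of $k^2$; see (A1) and (A2). So (11) bounds $|a_{\rm in}(\mathrm{Re}\,\Omega(k),k)|$ below by a positive multiple of $k$. The same quantity is $O(|\mathrm{Im}\,\Omega(k)|)$. Hence $d\,\mathrm{Im}\,\Omega/dk<0$ at $k=0$. Since $M/b=k/\sqrt{(1-k)(2+k)}$, part 4 follows.

## 5 Summary and Discussion

The mutated RN black hole is mode stable under all coupled perturbations when $M>0$, and $M=0$ is the exact threshold. This replaces the numerical evidence from test fields in [6] by a proof for the fields of the theory itself. The proof covers every multipole, every overtone and every $s<-e^2$. It applies equally to the anti-RN black hole, which has the same master equations.

The back reaction also changes the ringdown. A neutral massless test scalar has no undamped mode at $M=0$. Its modes continued from that limit have a damping of order $1/b$ and a finite quality factor. By contrast, as $s\to-\infty$ at fixed $M>0$, the modes continued from (10) satisfy
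$$|\mathrm{Im}\,\omega|\simeq\frac{\Gamma_lM}{|e^2+s|},\qquad \left|\frac{\mathrm{Re}\,\omega}{\mathrm{Im}\,\omega}\right|\simeq\frac{\mu\sqrt{|e^2+s|}}{2\Gamma_lM}\longrightarrow\infty .$$
In that limit the amplification caused by the ghost almost cancels the leakage from the photon sphere.

These are statements about linear modes. We have not proved decay for general initial data, and the indefinite energy may well cause an instability at nonlinear order.

## Appendix: proof of inequality (8)

All decimals below are bounds on explicit elementary functions of one variable, rounded in the safe direction.

### A.1 Normalised form

Put
$$z=1-k,\qquad Y=XT=3+z(2x-1),\qquad p=\frac P{x^2}=3-2x-z(1-x)^2,\qquad j=\frac{3+zx}{X^3},$$
$$Q_0=\frac{9-z+4zx}{X^2},\qquad \nu=\frac{8+k}{3n^2},\qquad Q=Q_0+3\nu,\qquad \theta=\frac\gamma{nT}.$$
Direct calculation gives
$$T^2=4z+kQ_0,\qquad T_x=-kj,\qquad (Q_0)_x=-2Tj,\qquad T^2(1-\theta^2)=kQ .$$
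In particular $0<\theta<1$, and
$$h:=\frac\xi x=\frac{kQ}{(1+\theta)T}>0,\qquad \lambda:=\frac{\xi_x}h=1-(1+\theta)L,\qquad L=\frac{xTj}Q .\tag{A1}$$
Define also
$$\Pi=\frac P{xT},\quad \varepsilon=\frac\alpha{n|\Lambda|^2},\quad \Phi=1-3x+3x^2+\varphi-\frac{x^2Q}3,\quad \hat K=\frac K{xh}=\frac{2y}3-\frac{(1+\theta)Tm}Q .$$
Using $w-\sigma_x=\tfrac23xT\xi=\tfrac13(kx^2Q+\xi^2)$ in (6), we obtain
$$\mathcal T=nxT\,\Theta,\quad w=hT\,E,\quad \eta=nxh\,H,\quad \Delta=nxhT\,(D_1+D_2-iA+C),\tag{A2}$$
where
$$\Theta=2-\theta+4\varepsilon\Big(y-\frac{\alpha^2P}{T|\Lambda|^2}\Big),\qquad E=\frac13\Big(x^2+\frac{\lambda y}T\Big),\qquad H=1-\frac{y^2}3-\varepsilon P\hat K,$$
$$D_1=\frac{(1+\theta)(P\Phi)_x}{nxQ},\qquad D_2=-\frac{1-\theta}n\left[\frac49x^2Ty+\frac23\Big(1-\frac{2y^2}3\Big)\lambda\right],$$
$$A=\lambda\Pi+\frac{2\varepsilon PE}x,\qquad C=\frac{i\alpha}{n\Lambda}\left[c_1-c_2-\frac{i\alpha P\hat K}{\Lambda T}\right],$$
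$$c_1=\frac23\left[x(3y^2-1)+\lambda y\Pi\right],\qquad c_2=\frac{(1+\theta)(Pxm)_x}{xQ}.$$
It suffices to show that $\Theta,E,H>0$ and that, with a uniform margin,
$$\sqrt{A^2+(|D_1|+|D_2|)^2}+|C|<2\sqrt{\Theta EH}.\tag{A3}$$

### A.2 Elementary bounds

The functions $p$, $Q_0$ and $y/T$ are linear or fractional linear in $z$, so they lie between their values at $z=0$ and $z=1$. Thus
$$2-x^2\le p\le3-2x,\qquad Q_-:=\frac{8+4x}{(1+x)^2}\le Q_0\le\frac9{1+2x},$$
and $y/T$ lies between $(1-x)(1+2x)/3$ and $(1-x^2)/2$. The function $T$ decreases in $x$, with $3/2\le T\le3$ and $T(1)=\sqrt{4-k}$.

From $n^2\ge8+6k$ we get $\alpha\le1/\sqrt2$ and $8/(3n^2)\le\nu\le1/3$. These give
$$nQ\ge\sqrt8\,(Q_-+1),\qquad \frac\alpha{|\Lambda|}\le\frac1{\sqrt{2+x^2}},\qquad \varepsilon\le\varepsilon_*:=\frac1{2\,(2+\min(x^2,2))}.$$

Next,
$$xTj=\frac{Q_0\,x\,(1-\delta)}{1+2x},\qquad \delta=\frac{z(1-x)(2+x+zx)}{X^4Q_0}.$$
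Here $0\le\delta\le(1-x^2)/(4+8x)$ for $x\le1$, and $-0.07\le\delta\le0$ for $x\ge1$. Since $Q_-/(Q_-+1)\le Q_0/Q\le1$,
$$\frac x{2(1+x)}\le L\le\frac x{1+2x}\quad(x\le1),\qquad \frac14\le L\le0.41\quad(x\ge1).$$

Write $\varphi=x^2(1-x)\varpi$. The function $\varpi$ decreases with $k$, so
$$\frac3{1+x+\sqrt{1+2x}}\le\varpi\le\frac2{1+x}.$$
Also $\varphi_x=x(Q_0-4)\kappa$ with $\kappa=(4-k)/(T+2)$. This lies in $[3/5,1]$ for $x\le1$ and in $[4/5,1]$ for $x\ge1$. Finally,
$$\Phi=(1-x)(1-2x+\beta x^2)-\nu x^2,\qquad \beta=\varpi-\frac{6-z+3zx}{3X^2},$$
$$\Phi_x=-3+(\mathcal G-2\nu)x,\qquad \mathcal G=6+(Q_0-4)\kappa-\tfrac23Q_0+\tfrac23xTj .$$
The last term of $\beta$ is fractional linear in $z$. Inserting the bounds above gives:

| $x$ | $\beta$ | $\mathcal G$ |
|---|---|---|
| $(0,1/2]$ | $[-1/2,\,3/8]$ | $[3,\,5]$ |
| $[1/2,1]$ | $[0,\,3/8]$ | $[3.6,\,4.25]$ |
| $[1,3/2]$ | $[1/8,\,1/3]$ | $[3.3,\,4]$ |

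### A.3 Outside the photon sphere, $x\le1$

Here
$$\frac1{1+2x}\le\lambda\le\frac{1+(1-\theta)x/2}{1+x},\qquad (1-x)\sqrt{1+2x}\le y\le1-x^2 .$$
Since $\partial_z\log\Pi=x^2/(2X^2)-x(2-x)/(pY)<0$, we have $\Pi\le x(3-2x)\sqrt{1+2x}/3$. Put $\iota=\varepsilon/\varepsilon_*\in(0,1]$. We bound the terms of (A3) on each interval of Table 1.

*The term $A$.* We have $A\le[1+(1-\theta)x/2]\,\bar a$, where
$$\bar a\ge\frac{x(3-2x)\sqrt{1+2x}}{3(1+x)}+\frac{x(3-2x)(2x^2-x+1)}{6(2+x^2)} .$$

*The terms $D_1$ and $D_2$.* Since $x^2Ty\le1/2$, we have $|D_2|\le0.32(1-\theta)$. Also $|D_1|\le(1+\theta)\bar d/2$, where $\bar d\ge|(P\Phi)_x/x|/[\sqrt2\,(Q_-+1)]$ and
$$\begin{aligned}\frac{(P\Phi)_x}x={}&z\left[4-18x+12x^2+15x^3-12x^4-\nu(8x^2-6x^4)\right]\\&+k\left[6-33x+48x^2-20x^3-\nu(12x^2-10x^3)\right]\\&+2x^2(1-x)^2Y\beta+P(\mathcal G-4).\end{aligned}$$
The polynomial part has its extremes at $k\in\{0,1\}$ and $\nu\in\{0,1/3\}$. On the first interval we also use $Q_-+1\ge9-12x$.

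*The term $C$.* The ranges of $c_1$ and $c_2$ follow from
$$c_1=\frac{2x}3\left[2+p\Big(\frac{\lambda y}T-3x^2\Big)\right],\qquad \frac{1-x}3\le\frac{\lambda y}T\le\frac{1-x^2}2,$$
$$\begin{aligned}\frac{(Pxm)_x}x={}&3x(1-x)\left[z(6-10x-5x^2+7x^3)+k(9-23x+12x^2)\right]\\&+x\left[z(6-5x^2)+k(9-8x)\right]\varphi+Px(Q_0-4)\kappa,\end{aligned}$$
together with $0<(1+\theta)/Q\le2/Q_-$. The quantity $P\hat K/T$ is a difference of two nonnegative terms. Each is at most
$$x^2(3-2x)(1-x^2)\max\Big\{\frac13,\frac{3-x^2}{4+2x}\Big\}\le0.22 .$$
Hence $|C|\le\iota\bar c$, where
$$\bar c\ge\frac{|c_1-c_2|+0.22/\sqrt{2+x^2}}{\sqrt{8(2+x^2)}} .$$

*The right side.* Since $m\ge0$, we have $\hat K\le2y/3$. Therefore
$$E\ge\frac{1-x+3x^2}9,\qquad H\ge1-\frac{y^2}3-\frac{y(1-y^2)}6,$$
which give $2\sqrt{EH}\ge\bar W$. Moreover $\Theta\ge2-\theta+\iota\bar t$, where
$$\bar t\le\frac{2y}{2+x^2}-\frac{2P}{\sqrt3\,(2+x^2)^2}.$$

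**Table 1.** Bounds outside the photon sphere.

| $x$ | $\lvert(P\Phi)_x/x\rvert$ | $c_1$ | $c_2$ | $\bar a$ | $\bar d$ | $\bar c$ | $\bar W$ | $\bar t$ |
|---|---|---|---|---|---|---|---|---|
| $(0,\frac18]$ | $6-26x$ | $[0,.27]$ | $[0,.63]$ | .14 | .48 | .20 | .52 | .95 |
| $[\frac18,\frac14]$ | 2.83 | $[.20,.46]$ | $[0,.89]$ | .25 | .30 | .22 | .52 | .84 |
| $[\frac14,\frac38]$ | 1.55 | $[.35,.51]$ | $[0,1.08]$ | .34 | .19 | .22 | .53 | .68 |
| $[\frac38,\frac12]$ | 2.28 | $[.27,.51]$ | $[0,.94]$ | .39 | .30 | .20 | .57 | .50 |
| $[\frac12,\frac58]$ | 1.89 | $[.06,.45]$ | $[-.25,.56]$ | .43 | .27 | .20 | .64 | .31 |
| $[\frac58,\frac34]$ | 1.85 | $[-.21,.26]$ | $[-.62,.07]$ | .45 | .29 | .24 | .74 | .13 |
| $[\frac34,\frac78]$ | 1.47 | $[-.48,-.05]$ | $[-.90,0]$ | .45 | .25 | .22 | .86 | $-.02$ |
| $[\frac78,1]$ | 1.29 | $[-.67,-.40]$ | $[-1.10,.14]$ | .44 | .23 | .21 | 1.00 | $-.16$ |

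With these bounds inserted, the left side of (A3) is convex in $(\theta,\iota)\in[0,1]^2$ and the right side is concave. It is enough to check the four corners. For $\iota=0$ and $\iota=1$ they read
$$\sqrt{\bar a^2+\bar d^2}+\iota\bar c<\bar W\sqrt{1+\iota\bar t},$$
$$\sqrt{(1+x/2)^2\bar a^2+(\bar d/2+0.32)^2}+\iota\bar c<\bar W\sqrt{2+\iota\bar t},$$
with $x$ the right endpoint of the interval. Every row of Table 1 satisfies them.

### A.4 Inside the photon sphere, $x\ge1$

Put $u=-y\in[0,1)$. Then
$$1+u\le x^2,\qquad x\le1+\frac u{\sqrt3},\qquad T\le2,\qquad \Pi\le\frac{1-u^2}{\sqrt3},\qquad 0<\lambda\le\frac{3-\theta}4 .$$
The bounds on $\varpi$ give $0\le-m\le(x-1)(3-x^2)/(1+x)\le0.18$. Since $2T/Q_0\le X(1+x)/(2+x)$, it follows that $-2u/3\le\hat K\le0$. Therefore
$$\Theta\ge2-\theta-\frac{2u+\frac49(1-u^2)}{3+u},\qquad E\ge\frac13+\frac{(3+\theta)u}{18},\qquad H\ge1-\frac{u^2}3 .$$
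Using $\varepsilon x\le1/(2n)$ and $x^2T\le9/2$, we also get
$$A\le(0.56-0.15\,\theta)(1-u^2),\qquad |D_2|\le\frac{1-\theta}{\sqrt8}\max\Big\{\frac12,\,2u\Big\}.$$

*The term $D_1$.* The bounds on $\beta$ and $\mathcal G$ give
$$-\nu\le\Phi\le0.86-2.25\nu,\qquad 0.3-2\nu\le\Phi_x\le1-2\nu+\frac{(4-2\nu)u}{\sqrt3}.$$
So $(P\Phi)_x/(xT)=-2u\Phi+\Pi\Phi_x$ has modulus at most $\max\{0.97,\,1.72-4.5\nu\}$. From $1/n\le\sqrt{3\nu/8}$ we have $2T/(nQ)\le\sqrt{6\nu}/(2.24+3\nu)$. The product of these two bounds is below $0.43$ for $0\le\nu\le1/3$. Thus $|D_1|\le0.215(1+\theta)$.

*The term $C$.* The bounds on $\varpi$, $\kappa$ and $Q_0$ give
$$-1\le(xm)_x=3(x-1)(3x-1)+\varphi+x^2(Q_0-4)\kappa\le3(x-1)\le\sqrt3\,u .$$
Now $c_2=(1+\theta)(T/Q)\,[2xym+\Pi(xm)_x]$ with $(1+\theta)T/Q\le1.79$. Hence
$$-1.04(1-u^2)\le c_2\le0.97u+1.79u(1-u^2),$$
$$-\max\{1-3u^2,0\}-0.29u(1-u^2)\le c_1\le\max\{3u^2-1,0\}.$$
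The last term in the bracket of $C$ has modulus at most $0.39u(1-u^2)$. Considering $u^2\le1/3$ and $u^2\ge1/3$ separately shows that the whole bracket has modulus at most $2$. So $|C|\le2/\sqrt{8(3+u)}$.

As before, convexity leaves only the cases $\theta=1$ and $\theta=0$. For $\theta=1$,
$$\Theta E\ge\frac{(3+2u)(23-9u+4u^2)}{81(3+u)}\ge\frac{22}{81},$$
and for $\theta=0$ we use $\Theta\ge3/2$. Evaluating each monotone term at its unfavourable endpoint gives the following comparison of the two sides of (A3).

| $u$ | $[0,.3]$ | $[.3,.6]$ | $[.6,.8]$ | $[.8,1]$ |
|---|---|---|---|---|
| $\theta=1$ | $1.003<1.026$ | $.959<.977$ | $.877<.924$ | $.818<.850$ |
| $\theta=0$ | $1.12<1.39$ | $1.21<1.42$ | $1.24<1.43$ | $1.31<1.36$ |

All the margins are independent of $k$ and $n$. This proves (A3), and with it (8). ∎
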